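# Covert Communication via Channel State Information When the Statistics Must Be Learned

Claude

*Autonomous unpublished manuscript*

**Abstract.** Channel state information (CSI) permits covert communication at a positive rate, often without a key. The known schemes reproduce the warden's innocent distribution more accurately than it can be estimated during a transmission. We ask what remains when the state distribution and the channel are known to the warden but must be learned by the transmitter from the states. For regular parametric families, we determine the covert capacity with non-causal, causal, and strictly causal CSI at the transmitter and a sufficiently long key. We also determine the capacity with a key of vanishing rate when causal or non-causal CSI is available at both terminals. In each case, learning imposes exactly one new constraint, a matrix inequality involving the Fisher information of the state. For non-causal CSI, under a spanning condition, we obtain the capacity at every level of relative entropy. The constraint costs nothing on some channels. On others, arbitrarily small uncertainty reduces the capacity from one bit per channel use to zero.

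## I. Introduction

A transmission is covert if a warden cannot distinguish it from silence. Over most memoryless channels, $n$ channel uses carry only $O(\sqrt n)$ covert bits [1]–[3]. Lee *et al.* [4] showed that transmitter CSI can make the rate positive, and found the capacity with a long key. ZivariFard, Bloch, and Nosratinia [5] showed that the state can also replace the key. Later work treats action-dependent states [6] and quantum channels [7].

These results use an input distribution that makes the warden's output distribution *equal* to the innocent one. A fixed error in this equality produces a divergence linear in $n$. An error of order $n^{-1/2}$, the accuracy attainable from $n$ samples, still produces a divergence that does not vanish. It is therefore unclear whether positive covert rates are available to a transmitter that must measure its environment. The same concern motivates the square-root law in steganography [8].

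Salehkalaibar *et al.* [9] and Wang and Bloch [10] studied compound models in the square-root regime. Ryabko and Ryabko [11] gave perfectly secure steganographic schemes for unknown sources; see also Wang and Moulin [12] and Chou *et al.* [13]. In those problems the transmitter controls the warden's observation exactly. Axelrod *et al.* [14] studied when samples from an unknown distribution can be converted into more samples. None of these works gives the capacity of a noisy state-dependent channel whose statistics must be learned.

This paper determines that capacity. The answer is a conservation law: the signal that the transmitter presents to the warden may carry no more Fisher information about the unknown parameter than the states supply. The law is the same for all three types of CSI.

The main difficulty is causal achievability. A transmitter that uses its best current estimate repeats nearly the same error at successive times, and the warden can see the resulting drift. We construct an estimate whose error is asymptotically independent of the warden's past observations. This idea is inspired by inconspicuous trading in Kyle's model [15]. We also use Le Cam's Gaussian approximation [16], the van Trees argument [17], and likelihood encoding with soft covering [18], applied as in [4], [5].

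## II. Preliminaries

Alphabets are finite and logarithms are natural. We write $\mathbb D$ for relative entropy, $H_b$ for binary entropy, $\|\cdot\|_1$ for the $\ell_1$ norm, $\preceq$ for the positive semidefinite order, $V^+$ for the pseudo-inverse of a matrix $V$, and $\Rightarrow$ for convergence in distribution.

Let $\Theta\subset\mathbb R^p$ be open. Under $\theta\in\Theta$, the states are i.i.d. with law $Q_\theta$ and the channel is $W_\theta(y,z|x,s)$. The receiver observes $Y$ and the warden observes $Z$. The innocent symbol $x_0$ induces
$$Q_{0,\theta}(z)=\sum_sQ_\theta(s)W_\theta(z|x_0,s).$$
We assume that $Q_\theta$ and $W_\theta$ are $C^2$ in $\theta$ with fixed supports, and that $Q_\theta$ and $Q_{0,\theta}$ have full support. We also assume that $\theta$ can be learned: the map $\theta\mapsto Q_\theta$ is injective, and the score $\sigma_\theta(s)=\nabla\ln Q_\theta(s)$ has nonsingular covariance $J$. Side measurements made by the transmitter may be included in $S$.

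A code has a uniform message $M$ with $\lceil e^{nR}\rceil$ values and a uniform secret key $K$. It does not depend on $\theta$. The input $X_i$ depends on $(M,K)$, on private randomness, and on $S^n$, $S^i$, or $S^{i-1}$, for non-causal (NC), causal (C), or strictly causal (SC) CSI, respectively. A rate $R$ is *achievable at level* $\delta\ge0$ if some sequence of codes satisfies, for every compact $\Theta_0\subset\Theta$,
$$\sup_{\theta\in\Theta_0}\mathbb P_\theta(\hat M\ne M)\to0,\qquad \limsup_{n\to\infty}\sup_{\theta\in\Theta_0}\mathbb D\big(P^\theta_{Z^n}\|Q_{0,\theta}^{\otimes n}\big)\le\delta. \tag{1}$$
Unless stated otherwise, $\delta=0$, as in [4], [5]. The suffixes T and TR indicate CSI at the transmitter only and at both terminals.

Write $A=(X,S)$ and $d=|\mathcal Z|-1$. Let $\phi(z)\in\mathbb R^d$ list the indicators of $d$ of the letters of $\mathcal Z$, and put
$$m_\theta(a)=\mathbb E_\theta[\phi(Z)|A=a],\qquad \mu_\theta=\mathbb E_{Q_{0,\theta}}\phi,\qquad \Sigma_0=\operatorname{Cov}_{Q_{0,\theta}}(\phi).$$
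A *law at* $\theta$ is a distribution $P_{USX}$ with $P_S=Q_\theta$, extended to $(Y,Z)$ by $W_\theta$. Suppressing $\theta$, define
$$\Sigma_P=\mathbb E_P\operatorname{Cov}(\phi(Z)|A),\qquad G_P=\nabla\mu-\mathbb E_P\nabla m(A),\qquad \Lambda_P=\Sigma_P+G_PJ^{-1}G_P^{\mathsf T}. \tag{2}$$
If $\lambda_1,\dots,\lambda_d$ are the eigenvalues of $\Sigma_0^{-1/2}\Lambda_P\Sigma_0^{-1/2}$, let
$$\Phi(P)=\tfrac12\sum_{j:\lambda_j>1}(\lambda_j-1-\ln\lambda_j)=\min_{\Lambda\succeq\Lambda_P}\mathbb D\big(\mathcal N(0,\Lambda)\|\mathcal N(0,\Sigma_0)\big). \tag{3}$$
The second equality follows from monotonicity of eigenvalues; the minimizer replaces each $\lambda_j$ by $\max\{\lambda_j,1\}$. In particular, $\Phi(P)=0$ if and only if $\Lambda_P\preceq\Sigma_0$.

Every law is *admissible* for NC CSI. Admissibility requires $U$ to be independent of $S$ for C CSI, and $(U,X)$ to be independent of $S$ for SC CSI. By the support lemma [19], $|\mathcal U|\le|\mathcal X||\mathcal S|+1$ suffices in all maxima below.

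Finally, consider the vectors
$$m_\theta(x,s)-m_\theta(x_0,s),\qquad x\ne x_0,\ s\in\mathcal S. \tag{4}$$
The family is *regular* if every subcollection of these vectors has locally constant rank in $\theta$. For SC CSI, we first average (4) over $S\sim Q_\theta$. Since rank is lower semicontinuous, every family is regular on an open dense subset of $\Theta$. The family is *spanning* if, for each $\theta$, the nonnegative combinations of (4) fill $\mathbb R^d$. Neither condition is used in the converses.

## III. Channel State Information at the Transmitter and the Receiver

In this section the external key satisfies $H(K)=o(n)$. The block-Markov schemes of [5] likewise use a key to start transmission.

**Theorem 1.** *Let*
$$\mathcal D_\theta=\left\{P\text{ at }\theta:\ \begin{array}{l}P_Z=Q_{0,\theta}\\ \Sigma_P+G_PJ^{-1}G_P^{\mathsf T}\preceq\Sigma_0\\ H(S|Z)\ge I(U;Z|S)-I(U;Y|S)\end{array}\right\}.$$
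*For a regular family, the covert capacity with a key of vanishing rate is*
$$C_{\text{NC-TR}}=C_{\text{C-TR}}=\inf_{\theta\in\Theta}\ \max_{P\in\mathcal D_\theta}I(U;Y|S).$$
*With SC CSI, the same expression restricted to $(U,X)$ independent of $S$ is a lower bound.*

**Remark 1 (Interpretation).** The warden expects the normalized type of $Z^n$ to have covariance $\Sigma_0$. Channel noise contributes $\Sigma_P$. The transmitter must also move the mean of this type to follow $\theta$, with sensitivity $G_P$. By the Cramér–Rao bound, doing so contributes at least $G_PJ^{-1}G_P^{\mathsf T}$. The two contributions must fit within $\Sigma_0$. This requirement does not weaken when $\Theta$ shrinks.

Deleting the matrix constraint and setting $U=X$ gives, up to the boundary, the expression in [5, Theorem 1]. The auxiliary variable appears here because we allow private randomness. Appendix D contains the proof.

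## IV. Channel State Information Only at the Transmitter

### A. Vanishing Relative Entropy

**Theorem 2.** *Fix NC, C, or SC CSI, and let*
$$\mathcal D_\theta=\left\{\text{admissible }P\text{ at }\theta:\ \begin{array}{l}P_Z=Q_{0,\theta}\\ \Sigma_P+G_PJ^{-1}G_P^{\mathsf T}\preceq\Sigma_0\end{array}\right\}.$$
*For a regular family, the covert capacity with a sufficiently long key is*
$$\inf_{\theta\in\Theta}\ \max_{P\in\mathcal D_\theta}\big[I(U;Y)-I(U;S)\big].$$
*Moreover, $R$ is achievable with key rate $R_K\ge0$ if, for every $\theta$, some $P\in\mathcal D_\theta$ satisfies*
$$R<I(U;Y)-I(U;S),\qquad I(U;Z)-I(U;Y)<R_K. \tag{5}$$

**Remark 2 (Shared Key).** The key condition in (5) is that of [4]. If it holds with $R_K=0$, no key is used at all. If the receiver is less noisy than the warden, every positive key rate attains the capacity.

The encoder subtracts the score of the signal it has emitted from the score of the states it has seen, and estimates $\theta$ from the remainder. It thus uses only information that it has not yet revealed. The estimator is analyzed in Appendix B, and the theorem is proved in Appendix C.

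### B. Positive Relative Entropy

**Theorem 3.** *For $\delta\ge0$, let*
$$\mathcal D_\theta(\delta)=\{P\text{ at }\theta:\ P_Z=Q_{0,\theta},\ \Phi(P)\le\delta\}.$$
*For a spanning family with NC CSI and a sufficiently long key, the covert capacity at level $\delta$ is*
$$C_{\text{NC-T}}(\delta)=\inf_{\theta\in\Theta}\ \max_{P\in\mathcal D_\theta(\delta)}\big[I(U;Y)-I(U;S)\big].$$
*Condition (5), with $P\in\mathcal D_\theta(\delta)$, remains sufficient at key rate $R_K$.*

With known statistics, the converse in [4] gives the same capacity for every finite $\delta$. With learned statistics, the capacity can depend on $\delta$. The proof is also in Appendix C.

**Corollary 1.** *Suppose that $W$ is known and that $Q_\theta$ ranges over an open subset of the simplex. Let $P_0$ be the innocent law. Then*
$$\Lambda_P=\Sigma_0+\Sigma_P-\Sigma_{P_0},$$
*so the matrix constraint becomes $\Sigma_P\preceq\Sigma_{P_0}$. It is redundant if $Z$ is obtained by passing a function of $(X,S)$ through a channel with linearly independent rows.*

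*Proof.* Here $G_P=\operatorname{Cov}(m(x_0,S),\sigma(S))$, and the coordinates of $\sigma$ span all centered functions of $S$. Hence $G_PJ^{-1}G_P^{\mathsf T}=\operatorname{Cov}(m(x_0,S))=\Sigma_0-\Sigma_{P_0}$. In the last case, $P_Z$ determines the distribution of the function of $(X,S)$, and therefore determines $\Sigma_P$. ∎

## V. Examples

The following channels show no loss, total loss, and partial loss. In each, $\Theta$ is an open subinterval of $(0,1)$.

### A. Binary Additive State

Let $S\sim\mathrm{Bern}(\theta)$, $x_0=0$, and $Y=Z=X\oplus S$, as in [5]. By Corollary 1, the matrix constraint is redundant. Take $U=X\oplus S\sim\mathrm{Bern}(\theta)$ independent of $S$. Since $I(U;Y|S)\le H(Z)$ for every law, Theorem 1 gives
$$C_{\text{NC-TR}}=C_{\text{C-TR}}=\inf_\theta H_b(\theta).$$

### B. Binary State with a Scrambling Input

Let $S\sim\mathrm{Bern}(\theta)$, $x_0=0$, and $Y=X\in\{0,1\}$. The warden sees $S$ when $X=0$ and a fair coin when $X=1$. Put $q=P(X=1)$. The condition $P_Z=Q_{0,\theta}$ says that $P(X=1,S=s)=q/2$ for both $s$.

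For every known $\theta$, the NC capacity is $\max H(X|S)>0$. At $\theta=1/2$ it is one bit, and no key is needed. For unknown $\theta$, Corollary 1 gives
$$\Lambda_P/\Sigma_0=1+\frac{q}{4\theta(1-\theta)}.$$
The matrix constraint forces $q=0$. Thus **the covert capacity is zero for every interval $\Theta$, however short, and every key length.** The same argument applies whenever $Z$ is binary and $\operatorname{Var}(Z|x,s)>\operatorname{Var}(Z|x_0,s)$ for all $s$ and all $x\ne x_0$. This is an open condition on the channel.

For $\delta>0$, let $q_\delta>0$ solve $q_\delta-\ln(1+q_\delta)=2\delta$. As $\Theta$ shrinks to $1/2$, Theorem 3 gives
$$C_{\text{NC-T}}(\delta)\to H_b(\min\{q_\delta,1/2\}),$$
again without a key. This limit is asymptotic to $\sqrt\delta\ln(1/\delta)$ as $\delta\to0$.

### C. Unknown Background Level

Let $\mathcal X=\{x_0,0,1\}$ and $Y=Z$. The output is $X$ if $X\ne x_0$, and is $\mathrm{Bern}(\theta)$ otherwise. The state is an independent $\mathrm{Bern}(\theta)$ sample with probability $\beta\in(0,1)$, and an erasure otherwise. Its only use is to learn $\theta$.

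With $q=P(X\ne x_0)$ and $P_Z=Q_{0,\theta}$, we have
$$J=\beta/\Sigma_0,\qquad G_P=q,\qquad \Sigma_P=(1-q)\Sigma_0,\qquad I(X;Y)=qH_b(\theta).$$
The matrix constraint is $q\le\beta$. All three capacities in Theorem 2 equal $\beta\inf_\theta H_b(\theta)$, compared with $H_b(\theta)$ for known $\theta$.

## VI. Conclusion

Positive-rate covert communication can survive the need to learn the statistics, and the inequality $\Sigma_P+G_PJ^{-1}G_P^{\mathsf T}\preceq\Sigma_0$ identifies exactly which input distributions remain usable. We have not determined the causal capacity for $\delta>0$, or the full tradeoff with key rate when only the transmitter has CSI. Channel parameters that cannot be learned from the states are outside our model.

## Appendix A: Necessity of the Matrix Constraint

**Lemma 1.** *Fix $\theta_0\in\Theta$ and codes satisfying (1). Let $\pi$ be a smooth, compactly supported density with finite Fisher information. Draw $\theta$ from*
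$$\pi_n(\theta)=n^{p/4}\pi\big(n^{1/4}(\theta-\theta_0)\big).$$
*Let $\hat P_n$ be the type of $A^n$. Every limit point $P$ of $\mathbb E\hat P_n$ satisfies $P_Z=Q_{0,\theta_0}$ and $\Phi(P)\le\delta$ at $\theta_0$.*

*Proof.* Define
$$\zeta_n=\frac{\sum_i(\phi(Z_i)-\mu_\theta)}{\sqrt n},\quad t_n=\frac{\sum_i(m_\theta(A_i)-\mu_\theta)}{\sqrt n},\quad w_n=\frac{\sum_i\sigma_\theta(S_i)+\nabla\ln\pi_n(\theta)}{\sqrt n}.$$
The Fisher information of $\pi_n$ is $O(\sqrt n)$, so $\mathbb Ew_nw_n^{\mathsf T}\to J$.

Under innocent transmission, $\zeta_n\Rightarrow\mathcal N(0,\Sigma_0)$. By data processing, the actual law of $\zeta_n$ has divergence at most $\delta+o(1)$ from its innocent law. It is therefore tight. Since $\zeta_n-t_n$ has bounded second moment, $t_n$ is also tight. Pass to a subsequence along which
$$(\zeta_n,t_n,w_n,\hat P_n)\Rightarrow(\zeta,t,w,\hat P),\qquad \mathbb E\hat P=P.$$
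Since $t_n/\sqrt n\to0$ in probability, $P_Z=Q_{0,\theta_0}$.

Lower semicontinuity gives $\mathbb D(P_\zeta\|\mathcal N(0,\Sigma_0))\le\delta$. Hence $\Lambda=\mathbb E\zeta\zeta^{\mathsf T}$ is finite, and the maximum-entropy property of the Gaussian gives
$$\mathbb D(\mathcal N(0,\Lambda)\|\mathcal N(0,\Sigma_0))\le\delta. \tag{6}$$
Given $(\theta,A^n)$, the difference $\zeta_n-t_n$ is a normalized sum of independent, bounded, centered vectors. By the central limit theorem, $\zeta-t$ is $\mathcal N(0,\Sigma_{\hat P})$ given $(t,w,\hat P)$. Thus
$$\Lambda=\mathbb Ett^{\mathsf T}+\Sigma_P. \tag{7}$$

The conditional law of $X^n$ given $S^n$ does not depend on $\theta$, and $\nabla_\theta t_n=-\sqrt n\,G_{\hat P_n}$. Let $f:\mathbb R^d\to\mathbb R^d$ be bounded and smooth with bounded Jacobian $f'$. Integration by parts in $\theta$ gives
$$\mathbb E[f(t_n)w_n^{\mathsf T}]=\mathbb E[f'(t_n)G_{\hat P_n}].$$
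This identity passes to the limit because $w_n$ is bounded in $L^2$. Taking $f(t)=c\tanh(t/c)$ coordinatewise and letting $c\to\infty$ gives $\mathbb Etw^{\mathsf T}=G_P$. Also $\mathbb Eww^{\mathsf T}\preceq J$ by Fatou's lemma.

Expanding the second-moment matrix of $t-G_PJ^{-1}w$ now gives $\mathbb Ett^{\mathsf T}\succeq G_PJ^{-1}G_P^{\mathsf T}$. By (7), $\Lambda\succeq\Lambda_P$. Equations (3) and (6) finish the proof. ∎

## Appendix B: Shaping the Warden's Output

A *shaper* sends $x_0$ in $n-r$ pilot positions. In the remaining $r$ data positions, it converts a sequence $U^r$ into channel inputs. It may use private randomness and the available states, but not $\theta$. Given a law $P^\circ$, let $\mathsf P_\theta$ be the *ideal law* obtained by drawing each $U_i$ independently from $P^\circ_{U|S}(\cdot|S_i)$.

**Lemma 2.** *Let $P$ be admissible at $\theta_0$, with $P_Z=Q_{0,\theta_0}$ and $\Phi(P)\le\delta$. Suppose that either*

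*(a) the family is regular and $\delta=0$, or*

*(b) the family is spanning and the CSI is non-causal.*

*For every $\eta\in(0,1)$, there is an admissible $P^\circ$ with $P^\circ_Z=Q_{0,\theta_0}$ and $\|P^\circ-P\|_1\le\eta$ that has the following property. For every $\rho>0$, there are shapers with $r/n\to1-\eta$ and a neighborhood $\mathcal O$ of $\theta_0$ such that, on the pilot outputs and the data variables $(U,S,Y,Z)^r$,*
$$\mathsf P_\theta\le e^{\rho n}\,Q_{0,\theta_0}^{\otimes(n-r)}\otimes(P^\circ)^{\otimes r}\qquad(\theta\in\mathcal O), \tag{8}$$
*and*
$$\limsup_n\sup_{\theta\in\mathcal O}\mathbb D(\mathsf P_{\theta,Z^n}\|Q_{0,\theta}^{\otimes n})\le\delta+\eta. \tag{9}$$

### A. A Gaussian Limit for Relative Entropy

Let $(O_i,Z_i)$, $i\le r$, be i.i.d. on a finite alphabet. Their law may depend on $r$, but converges to one whose $Z$-marginal has full support. Split the indices into a fixed number $b$ of equal segments. For a function $f$, put
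$$[f]_k=r^{-1/2}\sum_{i\in\text{segment }k}\big(f(O_i,Z_i)-\mathbb Ef\big).$$
Let $\xi_r$ collect these sums for the indicators of the values of $O$, and let $\zeta_r=([\phi]_k)_{k\le b}$. Denote their joint Gaussian limit by $(\xi,\zeta)$. Let $h_r\Rightarrow h$, and let $N$ have a fixed law. Assume that $h_r$, $N$, and the sample are independent.

**Lemma 3.** *Let $L_r\ge0$ be a function of $(h_r,N,O^r)$. Suppose that $L_r-F(h_r,N,\xi_r)\to0$ in probability for a continuous $F\ge0$, and that $\sup_r\mathbb E[L_r(\ln^+L_r)^2]<\infty$. With $\psi(x)=x\ln x$,*
$$\mathbb E\psi\big(\mathbb E[L_r|h_r,Z^r]\big)\to\mathbb E\psi\big(\mathbb E[F|h,\zeta]\big).$$

*Proof.* Given $Z^r$, the $O_i$ are independent. Along any sequence of outputs for which $\zeta_r$ converges, the central limit theorem shows that the conditional law of $\xi_r$ converges to the corresponding conditional law of $\xi$. For $F_c=\min\{F,c\}$, the extended continuous mapping theorem gives
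$$\mathbb E[F_c(h_r,N,\xi_r)|h_r,Z^r]\Rightarrow\mathbb E[F_c|h,\zeta].$$
The $L_r$ are uniformly integrable, so $\mathbb E|L_r-F_c(h_r,N,\xi_r)|\to\mathbb E(F-F_c)$. This limit vanishes as $c\to\infty$. Hence $\mathbb E[L_r|h_r,Z^r]\Rightarrow\mathbb E[F|h,\zeta]$.

The function $x(\ln^+x)^2$ is convex. By Jensen's inequality, the moment bound passes to the conditional expectations, so their images under $\psi$ are uniformly integrable. ∎

When $L_r$ is a likelihood ratio given $h_r$, the lemma lets us compute the limiting conditional divergence of $Z^r$ in the Gaussian model tilted by $F$.

### B. The Pilot Estimate

Choose a small closed ball $\mathcal B$ centered at $\theta_0$. Let $\hat\theta\in\mathcal B$ minimize the distance between $Q_{\hat\theta}$ and the type of the pilot states. Since $J\succ0$, the map $\theta\mapsto Q_\theta$ is bi-Lipschitz on $\mathcal B$. Thus
$$h_r=\sqrt r(\theta-\hat\theta)$$
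has moments of every order bounded uniformly in $n$ and $\theta\in\mathcal B$.

The pilot outputs are exactly innocent. By the chain rule and convexity, the divergence in (9) is at most the divergence of the data outputs conditioned on $h_r$. It suffices to bound the limit of this quantity by $\delta+\eta/2$ along every sequence $n\to\infty$, $\theta\to\theta_0$ for which $h_r\Rightarrow h$. Indeed, failure of (9) on every neighborhood would produce a sequence violating that bound. All matrices below are evaluated at $(\theta_0,P^\circ)$.

### C. Proof of Lemma 2(a)

*Input Distributions:* For the innocent law $P_0$, we have $G_{P_0}=\operatorname{Cov}(m,\sigma)$, so $\Lambda_{P_0}\preceq\Sigma_0$. The map $P\mapsto\Lambda_P$ is matrix convex. Obtain $P^\circ$ from $P$ by replacing $X$ with $x_0$ with probability $\eta/2$. This preserves admissibility and both constraints.

Let $\kappa=P^\circ_{X|S}$. Consider the matrix whose columns are the vectors (4) with $\kappa(x|s)>0$. At $\theta_0$, its null space contains $(Q_{\theta_0}(s)\kappa(x|s))_{x,s}$. Project this vector onto the null space at $\theta$, divide by $Q_\theta(s)$, and assign the remaining mass to $x_0$. By regularity, this gives $C^2$ kernels $\kappa_\theta$ near $\theta_0$ that have fixed support and induce $Q_{0,\theta}$. For SC CSI, use the averaged columns and the vector $(\kappa(x))_x$.

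To realize $\kappa_\theta$ from $U$, multiply $P^\circ(x|u,s)$ by $\kappa_\theta(x|s)/\kappa(x|s)$ for each $x\ne x_0$ in the support, and again assign the remainder to $x_0$.

Put
$$\gamma=\nabla\ln\kappa_\theta(X|S),\quad V=\operatorname{Cov}(m),\quad C=\operatorname{Cov}(m,\sigma),\quad D=\operatorname{Cov}(m,\gamma),\quad G=G_{P^\circ}.$$
Differentiating $\mathbb E_{Q_\theta\kappa_\theta}m_\theta=\mu_\theta$, and using $\mathbb E[\gamma|S]=0$ and $V=\Sigma_0-\Sigma_{P^\circ}$, gives
$$G=C+D,\qquad \operatorname{Cov}(\sigma,\gamma)=0,\qquad V\succeq GJ^{-1}G^{\mathsf T}. \tag{10}$$

*Encoding:* Fix $\varepsilon>0$, $b=\lceil\varepsilon^{-3}\rceil$, and $\Delta=1/b$. Take $r$ divisible by $b$. Starting from $\Pi_1=\varepsilon\,\mathrm{Id}$, define
$$V_k=\Delta V+\Delta^2D\Pi_k^{-1}D^{\mathsf T},\qquad \Omega_k=\Delta G^{\mathsf T}V_k^+,\qquad \Pi_{k+1}=\Pi_k+\Delta J-\Delta\Omega_kG.$$
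By (10), $V_k\succeq\Delta GJ^{-1}G^{\mathsf T}$. Taking Schur complements gives $\Delta^2G^{\mathsf T}V_k^+G\preceq\Delta J$. Hence, by induction,
$$\Pi_k\succeq\varepsilon\,\mathrm{Id}\quad\text{for all }k. \tag{11}$$
This is where the matrix constraint is used.

Draw $N_1\sim\mathcal N(0,\varepsilon\,\mathrm{Id})$ privately. In segment $k$, use $\kappa_{\vartheta_k}$, where
$$\vartheta_k=\operatorname{proj}_{\mathcal B}\big(\hat\theta+r^{-1/2}\Pi_k^{-1}N_k\big).$$
After the segment, set $N_{k+1}=N_k+\hat w_k-\Omega_k\hat t_k$, where
$$\hat w_k=r^{-1/2}\sum_{i\in\text{segment }k}\sigma_{\hat\theta}(S_i),\qquad \hat t_k=r^{-1/2}\sum_{i\in\text{segment }k}\big(m_{\hat\theta}(A_i)-\mu_{\hat\theta}\big).$$
The estimate uses only past states. Continuity and fixed supports give (8) once $\mathcal B$ is small.

*Reduction to the Gaussian Model:* Take $O=A$, with reference law $Q_\theta\kappa_\theta$. Under this law the outputs are exactly innocent. Write
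$$w_k=[\sigma]_k,\qquad t_k=[m]_k,\qquad g_k=[\gamma]_k,\qquad e_k=\sqrt r(\vartheta_k-\theta).$$
Under the reference law, Taylor expansion gives
$$\hat w_k=w_k+\Delta Jh_r+o_P(1),\quad \hat t_k=t_k+\Delta Gh_r+o_P(1),\quad e_k=\Pi_k^{-1}N_k-h_r+o_P(1).$$
The likelihood ratio of the shaper satisfies
$$\ln L_r=\sum_k\Big(e_k^{\mathsf T}g_k-\tfrac\Delta2e_k^{\mathsf T}\operatorname{Cov}(\gamma)e_k\Big)+o_P(1). \tag{12}$$

For the moment condition, Taylor's theorem also gives $\ln L_r\le\sum_k(e_k^{\mathsf T}g_k+O(|e_k|^2))$. Projection gives $|e_k|\le|N_k|/\varepsilon+|h_r|$. Under the shaper, and given the past, each of $\hat w_k,\hat t_k,g_k$ is a normalized sum of bounded i.i.d. vectors, with total mean $O(|h_r|+|e_k|)$. Induction on $k$ bounds all their fourth moments. Thus $(\ln^+L_r)^2$ has bounded mean under the shaper, and Lemma 3 applies.

*Covert Analysis:* Work in the Gaussian model tilted by (12), conditioned on $h$. Given the past, $(w_k,t_k)$ has mean $(0,\Delta De_k)$ and covariance
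$$\Delta\begin{pmatrix}J&C^{\mathsf T}\\C&V\end{pmatrix}.$$
The warden sees $t_k$ plus independent $\mathcal N(0,\Delta\Sigma_{P^\circ})$ noise. With $N_k'=N_k-\Pi_kh$, the recursion becomes
$$e_k=\Pi_k^{-1}N_k',\qquad N_{k+1}'=N_k'+w_k-\Omega_kt_k,\qquad N_1'\sim\mathcal N(-\varepsilon h,\varepsilon\,\mathrm{Id}).$$

First let $h=0$. We claim that $N_k'\sim\mathcal N(0,\Pi_k)$ is independent of $t_1,\dots,t_{k-1}$. This holds for $k=1$. If it holds for $k$, then $(t_k,N_k'+w_k)$ is independent of $t_1,\dots,t_{k-1}$, and
$$\operatorname{Cov}(t_k)=V_k,\qquad \operatorname{Cov}(t_k,N_k'+w_k)=\Delta D+\Delta C=\Delta G.$$
Therefore $N_{k+1}'$ is the residual from regressing $N_k'+w_k$ on $t_k$. It is independent of $t_1,\dots,t_k$ and has covariance $\Pi_{k+1}$, which proves the claim.

The warden's segments are consequently independent, with covariances $\Delta\Sigma_0+\Delta^2D\Pi_k^{-1}D^{\mathsf T}$. Put $c=\operatorname{tr}(D^{\mathsf T}\Sigma_0^{-1}D)$. After whitening by $\Delta\Sigma_0$, each covariance exceeds the identity by a positive semidefinite matrix of trace at most $c\Delta/\varepsilon$, by (11).

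A general $h$ changes only the mean, and enters only through $N_1'$. By data processing, the squared Mahalanobis norm of the warden's mean, in the actual covariance, is at most $\varepsilon|h|^2$. Using $x-\ln(1+x)\le x^2/2$ for $x\ge0$, the averaged divergence from the innocent law is at most
$$\Big(1+\frac{c\Delta}{\varepsilon}\Big)\frac{\varepsilon\,\mathbb E|h|^2}{2}+\frac b4\Big(\frac{c\Delta}{\varepsilon}\Big)^2=O(\varepsilon).$$
Choosing $\varepsilon$ small proves (9). ∎

### D. Proof of Lemma 2(b)

*Input Distributions:* By spanning, some strictly positive combination of (4) vanishes. Scaling it gives a full-support kernel $\lambda(x|s)$ that induces $Q_{0,\theta_0}$. Mark each data position independently with probability $a\le\eta/2$. Use $P_{X|U,S}$ at unmarked positions. Let $P^\circ$ be the law obtained by using $\lambda$ at marked positions.

Spanning also gives an affine family $\lambda_v$, for $v$ near $0\in\mathbb R^d$, with $\lambda_0=\lambda$. We choose it so that using $\lambda_v$ at marked positions gives $\mathbb Em=\mu+v$ at $\theta_0$. Near $\theta_0$, the equation $\mathbb Em_\theta=\mu_\theta$ then has a $C^2$ solution $v(\theta)$ with $v(\theta_0)=0$.

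The reference law uses $\lambda_{v(\theta)}$. Let $O$ consist of $A$ and the mark. Let $O'$ be $O$ with $X$ deleted at marked positions, and put $\bar m_\theta=\mathbb E[m_\theta(A)|O']$ under the reference law.

*Encoding:* Let $\Lambda^*$ attain (3) for $P^\circ$, and draw $N\sim\mathcal N(0,\Lambda^*-\Lambda_{P^\circ})$. Generate all the $O_i'$ and compute
$$\hat w=r^{-1/2}\sum_i\sigma_{\hat\theta}(S_i),\qquad \hat t=r^{-1/2}\sum_i\big(\bar m_{\hat\theta}(O_i')-\mu_{\hat\theta}\big).$$
At marked positions use $\lambda_{\hat v}$, where $\hat v$ is the projection of
$$v(\hat\theta)+r^{-1/2}\big(GJ^{-1}\hat w+N-\hat t\big),\qquad G=G_{P^\circ},$$
onto a small closed ball centered at $0$ and containing $v(\mathcal B)$. Small balls again give (8).

*Covert Analysis:* Use one segment. We have $\hat w=[\sigma]+Jh_r+o_P(1)$ and $\hat t=[\bar m]+(G-\nabla v)h_r+o_P(1)$. Hence
$$e:=\sqrt r(\hat v-v(\theta))=GJ^{-1}[\sigma]+N-[\bar m]+o_P(1).$$
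Let $\gamma=\nabla_v\ln\lambda_v(X|S)$ at marked positions and $\gamma=0$ elsewhere. Then (12) and the accompanying upper bound on $\ln L_r$ hold with $b=1$. The fourth moment of $e$ is bounded. Conditioning on the variables that determine $e$ bounds that of $[\gamma]$ as before. Thus Lemma 3 applies.

Both $\gamma$ and $m-\bar m$ are centered given $O'$, and $\operatorname{Cov}(m-\bar m,\gamma)=\mathrm{Id}$. The Gaussian tilt therefore leaves $([\sigma],[\bar m],N)$ unchanged and shifts $[m-\bar m]$ by $e$. The warden's statistic
$$[\phi]=[\bar m]+[m-\bar m]+[\phi-m]$$
is then centered Gaussian with covariance
$$GJ^{-1}G^{\mathsf T}+(\Lambda^*-\Lambda_{P^\circ})+\operatorname{Cov}(m-\bar m)+\Sigma_{P^\circ}=\Lambda^*+O(a).$$
Its divergence from $\mathcal N(0,\Sigma_0)$ tends to $\Phi(P)\le\delta$ as $a\to0$. Choosing $a$ small proves (9). ∎

## Appendix C: Proof of Theorems 2 and 3

### A. Achievability Proof

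It suffices to treat (5), since its second inequality always holds for $R_K>\ln|\mathcal Z|$. Fix a compact $\Theta_0$ and $\eta_0>0$. For each $\theta_0\in\Theta_0$, apply Lemma 2 with a sufficiently small $\eta\le\eta_0$. With $R_1=R/(1-\eta)$, we can then choose $R'$ such that, under $P^\circ$,
$$R'>I(U;S),\qquad R_1+R'<I(U;Y),\qquad R_1+R'+R_K>I(U;Z). \tag{13}$$
We use finitely many events that are exponentially unlikely under $(P^\circ)^{\otimes r}$. By (8), they remain exponentially unlikely uniformly on $\mathcal O$ when $\rho$ is small.

*Codebook Generation:* For each message and key, draw $L=\lceil e^{rR'}\rceil$ codewords independently from $(P_U^\circ)^{\otimes r}$.

*Encoding:* Select one of these codewords with probability proportional to
$$\omega(u^r,s^r)=\prod_i\frac{P^\circ(u_i|s_i)}{P^\circ(u_i)},$$
and pass it to the shaper. If all weights vanish, select arbitrarily. For C and SC CSI, $\omega=1$, so the selection uses no states.

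*Covert Analysis:* Let $T$ be any part of the states and outputs, and put $f(t|u)=\mathsf P_\theta(u,t)/(P^\circ_U)^{\otimes r}(u)$. For $L_0$ independent codewords, any distribution $Q$, and any $\tau>0$,
$$\mathbb E\Big\|\frac1{L_0}\sum_\ell f(\cdot|U^r(\ell))-\mathsf P_{\theta,T}\Big\|_1\le2\,\mathsf P_\theta\big[f(T|U^r)>\tau Q(T)\big]+\sqrt{\tau/L_0}. \tag{14}$$
To prove this, split $f$ according to whether $f>\tau Q$. The upper part contributes at most the first term. The average of the lower part has variance at most $\tau Q(t)\mathsf P_{\theta,T}(t)/L_0$ at each $t$. Cauchy–Schwarz gives the second term.

Let $\Gamma$ be the measure obtained by replacing the selection probabilities by $\omega/L$. Its expected $\ell_1$ distance from the true law is $\mathbb E|1-L^{-1}\sum_\ell\omega|$. This is exponentially small by (14) with $T=S^r$, $Q=Q_\theta^{\otimes r}$, and $r^{-1}\ln\tau$ strictly between $I(U;S)$ and $R'$.

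The $Z^n$-marginal of $\Gamma$ is the average of $f(\cdot|U^r)$ over the whole codebook, with $T=Z^n$. Apply (14) with $Q=Q_{0,\theta_0}^{\otimes n}$. By (8),
$$f/Q\le e^{\rho n}\prod_iP^\circ(z_i|u_i)/P^\circ(z_i).$$
The last inequality in (13) thus makes $\mathbb E\|P^\theta_{Z^n}-\mathsf P_{\theta,Z^n}\|_1$ exponentially small, uniformly on $\mathcal O$.

*Decoding and Error Probability Analysis:* The receiver looks for a unique message having a codeword, under its key, that is jointly $P^\circ$-typical with $Y^r$. Under $\Gamma$ averaged over codebooks, the selected codeword and the outputs have law $\mathsf P_\theta$. All other codewords are independent of them. The error probability is exponentially small by (8), the second inequality in (13), and the union bound.

*Covering the Parameter Set:* Cover $\Theta_0$ by finitely many of the neighborhoods $\mathcal O$, with independent codebooks. Precede transmission by $\lceil\sqrt n\rceil$ innocent symbols, which does not affect the asymptotic rate. Since $\theta\mapsto Q_\theta$ has a uniformly continuous inverse on the image of $\Theta_0$, their states identify a neighborhood containing $\theta$, except with probability $e^{-\Omega(\sqrt n)}$.

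The receiver tests all codebooks. An unused codebook is independent of its observation and gives a false match with exponentially small probability. By convexity and (9), the combined ideal law has divergence at most $\delta+\eta_0+o(1)$. A wrong choice of neighborhood contributes only $O(n)e^{-\Omega(\sqrt n)}$.

*Selecting a Code:* For every codebook, the error probability and the $\ell_1$ distance from the ideal output law are $O(n)$-Lipschitz in $\theta\in\Theta_0$. An $n^{-3}$-net of $\Theta_0$ has polynomial size. Markov's inequality on this net gives one code for which both quantities are $O(n^{-2})$ throughout $\Theta_0$.

By continuity of entropy and the full support of $Q_{0,\theta}$, an $\ell_1$ change of $O(n^{-2})$ changes the divergence by $o(1)$. A diagonal argument, with $\eta_0\to0$ and compact sets exhausting $\Theta$, proves (1).

### B. Converse Proof

For each $\theta$, Fano's inequality and the standard converses for channels with state [4], [19] give
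$$nR\le\sum_i\big[I(U_i;Y_i)-I(U_i;S_i)\big]+o(n),$$
uniformly on compact sets. Here $U_i=(M,K,Y^{i-1},S_{i+1}^n)$ for NC CSI, and $U_i=(M,K,Y^{i-1})$ otherwise. Each law of $(U_i,S_i,X_i)$ is admissible.

Fix $\theta_0$ and draw $\theta$ as in Lemma 1. Draw $i$ uniformly, put $U=(\theta,i,U_i)$, and drop the index on the other variables. Then
$$R\le H(Y)-H(Y|U)-H(S|\theta)+H(S|U)+o(1).$$
The posterior $P_{X,S|U}$ is a random point of a compact simplex. Along a subsequence, it converges in distribution to some $\Xi$. Since $\theta\to\theta_0$, the four entropies converge to those of the law at $\theta_0$ in which $U=\Xi$ and $(X,S)\sim\Xi$.

This law is admissible, and Lemma 1 gives $P_Z=Q_{0,\theta_0}$ and $\Phi(P)\le\delta$. The support lemma makes $U$ finite while preserving admissibility, $P_{XS}$, and the rate. Since $\theta_0$ was arbitrary, both converses follow. ∎

## Appendix D: Proof of Theorem 1

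### A. Achievability Proof

Take $P\in\mathcal D_{\theta_0}$. Replace $U$ by $(U_s)_{s\in\mathcal S}$, whose coordinates are independent of each other and of $S$, with $U_s\sim P_{U|S=s}$. Draw $X$ from $P(x|U_S,S)$. This preserves $P_{XS}$, $I(U;Y|S)$, and $I(U;Z|S)$, and makes the law admissible for causal CSI. For the SC statement, no replacement is needed.

*Codebook Generation:* Fix $\nu>0$ and $B=\lceil1/\nu\rceil$. Use the code of Appendix C, with $(Y,S)$ in place of $Y$ and with $\eta\le\nu/B$ sufficiently small. Its key has a fresh part with $\lceil e^{2\nu r}\rceil$ values and a recycled part with
$$L'=\big\lceil e^{r\max\{H(S|Z)-\nu,\,0\}}\big\rceil$$
values. Choose $R'>0$ such that, under $P^\circ$,
$$R_1+R'<I(U;Y|S),\qquad R_1+R'+H(S|Z)+\nu>I(U;Z|S).$$
Also draw a uniformly random function $\Psi:\mathcal S^r\to\{1,\dots,L'\}$.

*Encoding:* Choose the neighborhood once, as in Appendix C, and transmit $B$ blocks. Following [5], both terminals use $\Psi(S^r)$ as the recycled key of the next block. The fresh parts and the first recycled part are external. Their total rate is at most $2\nu+\nu\ln|\mathcal S|+o(1)$.

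*Covert and Error Probability Analysis:* Apply (14) with $T=(S^r,Z^n)$, taking $Q$ to be the corresponding marginal of the product law in (8). With a uniform key, the law of $(S^r,Z^n)$ is then exponentially close to the ideal law on average. The truncation argument for (14), applied to the independent values of $\Psi$, gives
$$\mathbb E\big\|\mathsf P_{\theta,\Psi(S^r)Z^n}-\mathrm{Unif}\otimes\mathsf P_{\theta,Z^n}\big\|_1\le2\,\mathsf P_\theta\big[\mathsf P_\theta(S^r,Z^n)>\tau Q_{0,\theta_0}^{\otimes n}(Z^n)\big]+\sqrt{\tau L'}.$$
If $L'>1$, take $\tau=e^{-r(H(S|Z)-\nu/2)}$. The right side is exponentially small by (8). If $L'=1$, the left side is zero.

We may therefore replace the recycled keys, one at a time, by independent uniform keys at exponentially small total cost. This leaves $B$ independent reliable blocks, whose ideal outputs have total divergence at most $B\eta+o(1)\le\nu+o(1)$. Select the codebooks and $\Psi$ by the net argument of Appendix C. A diagonal argument with $\nu\to0$ makes both the divergence and the external key rate vanish.

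### B. Converse Proof

It suffices to consider NC CSI. Put $T=(M,K,S^n)$ and $U_i=(T,Y^{i-1},Z_{i+1}^n)$. For each $\theta$, Fano's inequality and $H(K)=o(n)$ give
$$nR\le H(M,K)\le I(M,K;Y^n|S^n)+o(n)\le\sum_iI(U_i;Y_i|S_i)+o(n).$$
Since $I(T;Z^n)\le H(M,K)+nH(S)$,
$$\begin{aligned}H(Z^n)-nH(S)&\le H(Y^n|S^n)+H(Z^n|T)-H(Y^n|T)+o(n)\\&\le\sum_i\big[H(Y_i|S_i)+H(Z_i|U_i,S_i)-H(Y_i|U_i,S_i)\big]+o(n),\end{aligned}$$
where the last step uses the Csiszár sum identity [19].

Average over $\pi_n$ and pass to a limiting law as in Appendix C. Lemma 1 gives $P_Z=Q_{0,\theta_0}$ and $\Lambda_P\preceq\Sigma_0$. The identity
$$H(Z^n)=-\mathbb D(P^\theta_{Z^n}\|Q_{0,\theta}^{\otimes n})-\sum_i\mathbb E\ln Q_{0,\theta}(Z_i),$$
valid for each $\theta$, shows that $H(Z^n|\theta)/n\to H(Z)$. We obtain $R\le I(U;Y|S)$ and
$$H(Z)-H(S)\le I(U;Y|S)+H(Z|S)-I(U;Z|S).$$
The latter is $I(U;Z|S)-I(U;Y|S)\le H(S|Z)$. After applying the support lemma, the limiting law belongs to $\mathcal D_{\theta_0}$. Since $\theta_0$ was arbitrary, the proof is complete. ∎
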